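# Coulomb interactions split the universal frequency-dependent conduction of electron glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the local mean-field electron glass found one master curve for the ac conductivity at every interaction strength. We analyze the circuit equations of this model on a lattice with strongly disordered tunneling barriers. For strictly stable states, we prove that the response falls into two classes, according to whether the interaction is screened. Within a class, the modulus of the conductivity is fixed up to a constant factor, at all frequencies and uniformly in the disorder. Above the crossover frequency it behaves as $\omega/[\ln(\omega/\omega_c)]^{\gamma}$. For films we prove that $\gamma=91/36$ with screening, and that it lies between $4/3$ and $16/9$ without. We also prove that no rescaling of the axes collapses the two film curves: the mismatch grows as a power of the disorder strength. In three dimensions we reduce the problem to two standard percolation quantities, whose published numerical exponents give $\gamma\approx1.33$ and $0.73$.

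---

The ac conductivity of many disordered solids is well described by the scaling form $\sigma(\omega)=\sigma(0)f[\omega\Delta\epsilon/\sigma(0)]$, where $\Delta\epsilon$ is the dielectric strength [1,2]. Theories of the function $f$ mostly concern non-interacting carriers [2,3], or carriers with site exclusion only [4]. Real carriers are charged, so it matters whether the Coulomb interaction changes $f$.

The existing evidence is numerical and points both ways. Amir [5] mapped the local mean-field electron glass onto a network of resistors and mutual capacitances. In simulations of $10^3$ sites, the data for eleven interaction strengths fell approximately on one curve. Bergli and Galperin [6] also found scaling in an interacting film, with a shape close to several competing approximations. In contrast, Dyre and Schrøder [7] found different curves for non-interacting hopping and for Dyre's macroscopic model [8], in which Maxwell's equations are solved for a random local conductivity.

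Here we treat Amir's circuit analytically. We show that the strength of an unscreened interaction affects $|\sigma|$ only by a bounded factor, and that in three dimensions such a system is in the class of the macroscopic model. Screening the interaction, or switching it off, changes the shape of the curve by an unbounded factor. For films this is proved outright. For the bulk it follows from our bounds and published exponents.

The picture of polarizable clusters above the crossover is due to earlier work [9]. So is the distinction between polarization between clusters [10] and diffusion within them [11]. To our knowledge, the two-sided bounds for the interacting circuit, the bounds for unscreened films, and the proof that collapse fails are new.

*Model definition.* The sites form a triangular lattice (a film, $d=2$) or a cubic lattice (the bulk, $d=3$), with unit spacing and period $N$. At half filling the local mean-field equations are

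$$E_i=\varphi_i+\sum_jV_{ij}\left(n_j-\tfrac12\right)-\mu,\qquad n_i=\frac1{1+e^{E_i/T}},\tag{1}$$

with arbitrary bare energies $|\varphi_i|\le W$.

We call the interaction *unscreened* if it is $U/r$ with $U>0$, summed over periodic images. By Ewald summation, its Fourier transform at $k\ne0$ in the Brillouin zone obeys

$$\left|\hat V(k)-a_dU|k|^{1-d}\right|\le vU,\tag{2}$$

where $a_d,v>0$ depend only on the lattice. We call it *screened* if $\sum_j|V_{ij}|$ is bounded. This includes $U=0$, and a film at any finite distance from a metal gate.

Electrons hop between nearest neighbors, with Miller–Abrahams conductances

$$g_{ij}=w(E_i,E_j)\,e^{-\lambda u_{ij}},\qquad u_{ij}=\max(u_i,u_j).\tag{3}$$

The $u_i$ are independent and uniform on $[0,1]$. Thus each site is enclosed by a random barrier, and a hop is limited by the more opaque of two. The disorder strength $\lambda$ plays the role of the inverse localization length. The function $w$ contains the Fermi and phonon factors, and may be any continuous, positive, symmetric function.

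As in Ref. [5], the inverse capacitance matrix is

$$\beta_{ij}=\frac{T\,\delta_{ij}}{n_i(1-n_i)}+V_{ij}.$$

We consider any solution of Eq. (1) that is *strictly stable*: $q\cdot\beta q\ge b|q|^2$ for all neutral $q$, with $b>0$ independent of $N$. Stability is automatic when $4T>vU$, or, with screening, when $4T>\sup_i\sum_j|V_{ij}|$. At lower temperatures it is an assumption.

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constants. These may depend on $T,W,b,w$ and the interaction, but never on $N$, $\lambda$ or the frequency.

*Variational form of the circuit.* Apply a unit field along $x$, with time dependence $e^{st}$. In films we take $x$ perpendicular to one lattice direction. The local chemical potential is $\psi=x+\chi$, with $\chi$ periodic. The circuit equations of Ref. [5] become

$$s\,(C\chi)_i=\sum_jg_{ij}(\psi_j-\psi_i),$$

where $C$ is the inverse of $\beta$ on neutral vectors and annihilates constants. For $s\ge0$ these are the stationarity conditions of

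$$\Sigma(s)=\frac1{N^d}\min_\chi\Big[\sum_{\langle ij\rangle}g_{ij}(\psi_j-\psi_i)^2+s\,\chi\cdot C\chi\Big].\tag{4}$$

At the minimum, Eq. (4) equals the current per site, $N^{-d}\sum g_{ij}(x_j-x_i)(\psi_j-\psi_i)$. The conductivity is therefore $\sigma(\omega)=\Sigma(i\omega)$.

Diagonalizing the two quadratic forms together gives

$$\Sigma(s)=\Sigma(0)+\sum_\alpha \frac{m_\alpha s}{s+r_\alpha},\qquad m_\alpha\ge0,\quad r_\alpha>0,$$

where the $r_\alpha$ are the relaxation rates. From now on $\Sigma$ is averaged over the barriers, and we write $\epsilon(s)=\Sigma(s)/s$ and $\sigma'={\rm Re}\,\sigma$. Term by term, one checks that $\Sigma$ is non-decreasing, that $\epsilon$ is non-increasing, and that

$$\frac{\Sigma(\omega)}{\sqrt2}\le|\sigma(\omega)|\le\sqrt2\,\Sigma(\omega),\qquad \epsilon(s)=\frac2\pi\int_0^\infty\frac{\sigma'(\omega)\,d\omega}{s^2+\omega^2}.\tag{5}$$

Bounds on the real function $\Sigma$ thus control the measured response.

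*The two classes.* Every solution of Eq. (1) has energies bounded independently of $N$ (Supplementary Information, Sec. A). Hence $g_{ij}\asymp e^{-\lambda u_{ij}}$, and the diagonal of $\beta$ is bounded.

With screening, this and stability give $\beta\asymp1$. Without screening, Eq. (2) gives $\beta\lesssim|k|^{1-d}$ as quadratic forms on neutral vectors. It also gives $\beta\ge a_dU|k|^{1-d}-vU$. Adding $vU/b$ times the inequality $\beta\ge b$, we get

$$(1+vU/b)\,\beta\ge a_dU|k|^{1-d}.$$

Inverting these inequalities and using Eqs. (4) and (5) proves the first result.

**Result 1.** *On neutral vectors,*

$$C\asymp1\ \ \text{(screened)},\qquad C\asymp|k|^{d-1}\ \ \text{(unscreened)}.\tag{6}$$

*Two systems of the same class, with the same lattice, $N$ and $\lambda$, have $|\sigma_1(\omega)|\asymp|\sigma_2(\omega)|$ at all frequencies.*

In the unscreened bulk, $C$ is comparable to the lattice Laplacian. On the torus, $\sum(\psi_j-\psi_i)^2=N^3+\sum(\chi_j-\chi_i)^2$. Therefore

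$$\Sigma(s)+s\asymp\Sigma_{\rm mac}(s)\quad\text{for all }s\ge0,\tag{7}$$

where $\Sigma_{\rm mac}$ is the conductivity of the network with bond admittances $e^{-\lambda u_{ij}}+s$. This is the macroscopic model of Ref. [8], obtained here from the microscopic equations.

*Reduction to percolation in the bulk.* Call a site open at level $p$ if $u_i\le p$, and let $p_c$ be the percolation threshold. The standard percolation picture places the crossover frequency $\omega_c$ at $e^{-\lambda p_c}$, up to powers of $\lambda$. We label higher frequencies by

$$s(\delta)=e^{-\lambda(p_c-\delta)},\qquad 0<\delta<p_c/2 .$$

Two static quantities enter:

- $\mathcal R(p)$ is the mean variance of $x$ over the open cluster of a given site, taken as zero for a closed site.
- $\kappa(p)$ is the limit, as $H\to\infty$, of the effective conductivity with conductance $H$ between open neighbors and $1$ elsewhere. It is the dielectric constant of a metal–insulator mixture [10].

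**Result 2.** *In $d=3$, let $N\to\infty$ and then $\lambda\to\infty$. Every limit point $\epsilon$ of $\epsilon(s(\delta))$ satisfies*

$$\begin{aligned}\mathcal R(p_c-2\delta)&\lesssim\epsilon\lesssim1+\mathcal R(p_c-\delta)&&\text{(screened)},\\ \kappa(p_c-2\delta)&\lesssim1+\epsilon\lesssim\kappa(p_c-\delta)&&\text{(unscreened)}.\end{aligned}\tag{8}$$

For the second line, divide the admittances in Eq. (7) by $s$. All are finite and at least $1$. Those with $u_{ij}>p_c-\delta$ are at most $2$, and those with $u_{ij}\le p_c-2\delta$ are at least $e^{\lambda\delta}$. Monotonicity of the conductivity in the bond values gives the claim. The first line is proved in Secs. C and D.

Both quantities are believed to diverge as $\delta^{-\gamma}$. For $\mathcal R$ the exponent is $2\nu-\beta_p\approx1.33$, where $\nu$ and $\beta_p$ are the usual percolation exponents [11,12]. For $\kappa$ it is the superconducting exponent, approximately $0.73$ [13].

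Since $\lambda\delta\simeq\ln(\omega/\omega_c)$, a master curve covering this range must have the tail

$$|f(y)|\sim y/(\ln y)^{\gamma},\tag{9}$$

with different $\gamma$ in the two classes. Given these power laws, the bulk curves cannot be collapsed within any fixed factor as $\lambda\to\infty$ (Sec. E).

*Films and the failure of data collapse.* In films $p_c=1/2$, and no numerical input is needed.

**Result 3.** *Let $\lambda$ be large, $\delta\ge(\ln\lambda)^2/\lambda$ and $N\ge N_0(\lambda)$. As $\delta\to0$, uniformly in such $\lambda$ and $N$,*

$$\begin{aligned}&\epsilon(s(\delta))=\delta^{-91/36+o(1)}&&\text{(screened)},\\ &\delta^{-4/3+o(1)}\le\epsilon(s(\delta))\le\delta^{-16/9+o(1)}&&\text{(unscreened)}.\end{aligned}\tag{10}$$

The proof is in Secs. B–D. The mechanism is as follows. At these frequencies the open clusters are nearly equipotential, and the largest typical ones have size $L=\delta^{-4/3+o(1)}$. With screening, charge is stored on all sites of a cluster, whose fractal dimension is $91/48$. This gives $\epsilon\sim L^{91/48}$.

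Without screening, a uniform shift of $\chi$ over a whole region stores little energy. We exploit this with a trial potential that jumps only across external perimeters of clusters, which have dimension $4/3$ [14]. This gives $\epsilon\le L^{4/3+o(1)}$.

The gap between the exponents in Eq. (10) rules out a common master curve. We state this for the real part, which is the quantity collapsed in Ref. [5], and allow arbitrary scale factors. Subscripts $1$ and $0$ denote an unscreened and a screened film with the same $\lambda$ and $N$.

**Result 4.** *Fix $5/8<\theta<1$ and let $\omega_*=\exp(-\lambda/2+\lambda^\theta)$. Suppose that, for some $A,B>0$,*

$$\frac1M\le\frac{\sigma_1'(\omega)}{A\,\sigma_0'(B\omega)}\le M\qquad\text{whenever }0\le\omega\le\omega_*\text{ and }B\omega\le\omega_*.\tag{11}$$

*Then, for large $\lambda$ and $N\ge N_0(\lambda)$,*

$$M\ge\lambda^{\theta-5/8}.$$

The scaling of Ref. [5] is one particular choice of $A$ and $B$. The window in Eq. (11) ends far below saturation. Its upper edge has $\delta=\lambda^{\theta-1}\to0$, so the failure occurs inside the critical region, where universality is expected.

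*Discussion.* The approximate collapse found in Ref. [5] has a rigorous counterpart in Result 1: the magnitude of an unscreened interaction changes $|\sigma|$ only by a factor that stays bounded at extreme disorder. But the collapse does not extend to screened or non-interacting systems. The difference is a power of the logarithm of the frequency, so it is easily missed in small samples.

The effective medium approximation gives $\gamma=1$ for both the hopping and the macroscopic model [7], a value between the two bulk exponents. Result 3 shows that $\gamma=1$ is incorrect for films of either class.

Reference [5] proposed measuring how a nearby metal plate affects the response. Equation (10) predicts that the plate raises the exponent in Eq. (9) by at least $3/4$, once the clusters are large enough for the screening to matter. We expect the unscreened value to be exactly $4/3$, but have not proved this.

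The results have four limitations.

1. They concern a lattice with random barriers at fixed $T$, rather than randomly placed sites or the variable-range limit $T\to0$.
2. They exclude marginally stable states.
3. The separation of the two bulk classes relies on numerically known exponents.
4. They constrain master curves over ranges of scaled frequency that grow with $\lambda$. They neither construct nor compare pointwise limits at fixed scaled frequency.

# Supplementary Information

## A. Uniform bound on the site energies

Put $\rho_i=n_i-\frac12$. Then $\sum\rho_i=0$, $|\rho_i|\le\frac12$, and $\rho_i$ has the sign of $-E_i$.

With screening, $\sum_jV_{ij}\rho_j$ is bounded. Some $E_i$ is non-negative and some is non-positive, so $\mu$ is bounded too. Hence all $E_i$ are bounded.

Without screening we show that $|E_i|\le2W+8U$. We may assume $\rho\ne0$. Using Onsager's smearing device, spread each $\rho_i$ uniformly over a sphere of radius $1/4$ about site $i$. Let $\Phi$ be the resulting periodic potential in three-dimensional space. By Newton's theorem, its additive constant can be chosen so that

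$$\Phi(\mathbf r_i)=E_i-\varphi_i+4U\rho_i .$$

The maximum $\Phi_m$ is attained. For a film this holds because $\Phi$ tends, far from the film, to its planar average, which is the same on all parallel planes. Since $\Phi$ is subharmonic away from the positive spheres, the maximum lies on a sphere $i$ with $\rho_i>0$, and so $E_i<0$.

Let $\Phi_i\in[0,2U]$ be the potential of that single sphere. The function $F=\Phi_m-\Phi+\Phi_i$ is non-negative and harmonic in the ball of radius $3/4$ about $\mathbf r_i$. At the maximum point, a distance $1/4$ from the center, $F\le2U$. Harnack's inequality then gives $F(\mathbf r_i)\le16U/3$.

As $F(\mathbf r_i)=\Phi_m-E_i+\varphi_i$, we get $\Phi_m\le W+16U/3$. Thus every $E_j\le W+\Phi_m+2U\le2W+8U$. The lower bound follows in the same way from the minimum.

## B. Percolation input

For $p<p_c$, the radius of a cluster has an exponential tail on both lattices [17]. For site percolation on the triangular lattice at $p=\frac12-\delta$, we use the following theorems [15,16]. Here $K$ is the cluster of the origin, $L$ is the correlation length, and $\langle\cdot\rangle$ is the average over barriers.

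- **(P1)** $L=\delta^{-4/3+o(1)}$. A rhombus of side less than $L$ has an open crossing with probability $\gtrsim1$.
- **(P2)** A given site has an open path to distance $r$ with probability $\lesssim e^{-cr/L}$, for some $c>0$.
- **(P3)** For $r\le L$, that probability is at most $L^{o(1)}r^{-5/48}$.
- **(P4)** For $1\le\ell\le r\le L$, an annulus with radii $\ell$ and $r$ is crossed by one open and two disjoint closed paths with probability at most $L^{o(1)}(\ell/r)^{2/3}$.
- **(P5)** $\langle|K|^2\rangle=L^{4-15/48+o(1)}$ and $\big\langle\sum_{j\in K}|\mathbf r_j|\big\rangle=L^{3-10/48+o(1)}$.

These imply

$$\mathcal R=L^{91/48+o(1)}.\tag{S1}$$

For the upper bound, $\mathcal R$ is at most the mean squared radius of $K$, which (P2) and (P3) control. For the lower bound, translation and rotation invariance and then the Cauchy–Schwarz inequality give

$$\mathcal R=\frac14\Big\langle\frac1{|K|}\sum_{j\in K}|\mathbf r_j|^2\Big\rangle\ge\frac{\big\langle\sum_{j\in K}|\mathbf r_j|\big\rangle^2}{4\langle|K|^2\rangle}.$$

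Now apply (P5).

## C. Upper bounds

Let $s=s(\delta)$, and define open sites at level $p_c-\delta$. If some cluster has diameter above $N/100$, we use $\chi=0$ in Eq. (4). The contribution of this event to $\epsilon$ vanishes as $N\to\infty$. Otherwise we lift the configuration periodically to the infinite lattice. Events of range much less than $N$ have their infinite-lattice probabilities.

Take any $\psi$ that is constant on open clusters. Only bonds with $g_{ij}\lesssim s$ then contribute to Eq. (4). Moreover $\sum(\chi_j-\chi_i)^2\lesssim\chi\cdot C\chi$ by Eq. (6). Hence

$$\epsilon(s)\lesssim1+N^{-d}\langle\chi\cdot C\chi\rangle.\tag{S2}$$

**Screened systems.** Let $\psi$ be the mean of $x$ on each open cluster, and $\psi=x$ on closed sites. Then $\langle\chi_i^2\rangle\le\mathcal R(p_c-\delta)$. This proves the screened upper bound in Eq. (8) and, with Eq. (S1), in Eq. (10).

**Unscreened films.** For real $t$, define three sets:

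- $O_t$ is the half-plane $x\le t$, together with all sites reached from it by paths whose later sites are open.
- $\bar O_t$ is $O_t$ together with its neighbors.
- $R_t$ is the set of sites that can be joined to $x=+\infty$ by a path avoiding $\bar O_t$.

The set $R_t$ shrinks as $t$ grows. Our trial potential is

$$\psi_i=\sup\{t:\ i\in R_t\}.$$

The corresponding $\chi=\psi-x$ is periodic, and its distribution is translation invariant.

*Step 1: $\psi$ is constant on clusters.* An open cluster that meets $\bar O_t$ lies in $O_t$, and so misses $R_t$. Any other open cluster lies wholly inside or wholly outside $R_t$.

*Step 2: size of $\chi$.* Clearly $\chi_i\le0$. If $\chi_i<-r$, then a lattice ray from $i$ toward increasing $x$ meets $\bar O_t$ for $t=x_i-r$. If this happens at the $m$th site, an open path of extent $\gtrsim r+m$ starts within unit distance of that site (for $r\ge4$). Summing (P2) over $m$ gives

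$$P(|\chi_i|>r)\lesssim Le^{-c'r/L},\qquad\langle\chi_i^2\rangle\le L^{2+o(1)}.\tag{S3}$$

*Step 3: a jump forces three arms.* Let $i$ and $j$ be $\ell$ steps apart on a lattice line, with $\psi_j-\psi_i>r\ge8\ell$. Choose $t$ with $\psi_i<t<\psi_j-r$. Then $j\in R_t$, $i\notin R_t$ and $x_j>t+r$.

The segment from $j$ to $i$ must meet $\bar O_t$. Hence an open path in $O_t$ crosses the annulus about $j$ with radii $2\ell$ and $r/2$.

Suppose this annulus contained a circuit around $j$ with at most one closed site. The circuit would meet the open path, so all its open sites would lie in $O_t$. The whole circuit would then lie in $\bar O_t$, contradicting $j\in R_t$.

There is therefore no such circuit. By Menger's theorem and planar duality, two disjoint closed paths also cross the annulus. The same argument applies with $i$ and $j$ exchanged. For $\ell\le L$, (P4) gives

$$P(|\psi_j-\psi_i|>r)\le L^{o(1)}\left(\frac{\ell}{\min(r,L)}\right)^{2/3}.$$

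Integrate this against $r\,dr$ up to $L^{1+\eta}$, use Eq. (S3) beyond, and let $\eta\to0$. We obtain

$$\langle(\chi_j-\chi_i)^2\rangle\le L^{4/3+o(1)}\,\ell^{2/3},\qquad\ell\le L.\tag{S4}$$

*Step 4: sum over scales.* With $e_1,e_2$ the lattice basis,

$$|k|\lesssim\sum_{\ell=1,2,4,\dots}\frac1\ell\sum_{a=1,2}\left|e^{i\ell k\cdot e_a}-1\right|^2 .$$

To see this, take the larger of the two phases $|k\cdot e_a|$, reduced to $[0,\pi]$. It is $\gtrsim|k|$, and one value of $\ell$ brings it into $[\pi/2,\pi]$. That term alone gives the bound.

Equations (6) and (S2)–(S4) now give, with sums over powers of two,

$$\epsilon\lesssim1+\sum_{\ell\le L}L^{4/3+o(1)}\ell^{-1/3}+\sum_{\ell>L}\frac{L^{2+o(1)}}{\ell}=L^{4/3+o(1)}=\delta^{-16/9+o(1)}.$$

## D. Lower bounds

Keep $s=s(\delta)$, but now define open sites at level $p_c-2\delta$. Bonds between open sites have $g_{ij}\gtrsim sH$, where $H=e^{\lambda\delta}$. Under the hypotheses of Result 3, $H$ exceeds every power of $L$.

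For two sites $i,j$ in a connected set of $n$ open sites, the Cauchy–Schwarz inequality along a path gives

$$(\psi_i-\psi_j)^2\le n\,D,\tag{S5}$$

where $D$ is the sum of squared differences of $\psi$ over the bonds of the set.

**Screened systems.** Shift $\chi$ to have zero mean, so that $\chi\cdot C\chi\gtrsim\sum\chi_i^2$. Consider a cluster $K$ with $|K|^2\le H$, and let bars denote averages over it. Since $x=\psi-\chi$, Eq. (S5) gives

$$\sum_{i\in K}(x_i-\bar x)^2\le2\sum_{i\in K}(\psi_i-\bar\psi)^2+2\sum_{i\in K}\chi_i^2\le2HD+2\sum_{i\in K}\chi_i^2 .$$

Up to a constant, the right side is at most the share of $K$ in Eq. (4), divided by $s$. Summing over clusters,

$$\epsilon\gtrsim\big\langle{\rm Var}_K(x)\,\mathbf 1\{|K|^2\le H\}\big\rangle .$$

At fixed $\delta$, the right side tends to $\mathcal R(p_c-2\delta)$ as $\lambda\to\infty$. This completes Eq. (8). In the setting of Result 3, the cutoff is negligible by (P2), and Eq. (S1) gives $\epsilon\ge\delta^{-91/36+o(1)}$.

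**Unscreened films.** Let $\ell_0$ be the largest power of two below $L$. Place $\gtrsim N^2/\ell_0^2$ disjoint rhombi of side $\ell_0$ on the torus, with one pair of sides perpendicular to $x$. Subdivide each dyadically. For a subrhombus $Q$ of side $\ell_Q$, put $v_Q=\sum_{i\in Q}(\chi_i-\bar\chi_Q)^2$.

Write $v_Q$ as a sum over pairs of sites. This bounds the total for side $\ell$ by a quadratic form with Fourier symbol $\lesssim\min(1,k^2\ell^2)$. The dyadic sum of $\ell^{-1}\min(1,k^2\ell^2)$ is $\lesssim|k|$. Hence, by Eq. (6),

$$\sum_Qv_Q/\ell_Q\lesssim\chi\cdot C\chi.\tag{S6}$$

Let $Q_0$ be one of the large rhombi, and suppose it has an open crossing in the $x$ direction. Choose a set $\Gamma$ with one site of the crossing on each of the $\ell_0$ lines of constant $x$.

The mean of $\chi$ over $Q$ and its mean over a quarter of $Q$ differ by at most $2\sqrt{v_Q}/\ell_Q$. Telescoping from a site up to $Q_0$ gives

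$$(\chi_i-\bar\chi_{Q_0})^2\lesssim\ln L\sum_{Q\ni i}v_Q/\ell_Q^2 .$$

Each $Q$ contains at most $\ell_Q$ sites of $\Gamma$, so

$$\sum_{i\in\Gamma}(\chi_i-\bar\chi_{Q_0})^2\lesssim\ln L\sum_{Q\subset Q_0}v_Q/\ell_Q .$$

Fix $j\in\Gamma$. By Eq. (S5), applied to the crossing, $\sum_\Gamma(\psi_i-\psi_j)^2\le\ell_0^3D\le HD$. On the other hand, $\sum_\Gamma(x_i-a)^2\gtrsim\ell_0^3$ for every constant $a$. Using $x=\psi-\chi$, we conclude that

$$HD+\sum_{Q\subset Q_0}v_Q/\ell_Q\gtrsim\ell_0^3/\ln L .$$

By (P1), each large rhombus is crossed with probability $\gtrsim1$. Summing over rhombi and using Eq. (S6) gives

$$\epsilon\gtrsim L/\ln L=\delta^{-4/3+o(1)}.$$

This completes Result 3.

## E. Absence of data collapse

**Films.** We may assume $M\le\lambda$. By Eq. (4), $\Sigma_1(0)\asymp\Sigma_0(0)$. So Eq. (11) at $\omega=0$ gives $|\ln A|=O(\ln\lambda)$.

Put $\omega_1=\omega_*\min(1,1/B)$ and $\omega_0=B\omega_1$. The part of the integral in Eq. (5) above any frequency $\Omega$ is at most $2\epsilon(\Omega)$, because there $s^2+\omega^2\ge(\Omega^2+\omega^2)/2$. Splitting the integrals at $\omega_1$ and $\omega_0$ and using Eq. (11), we find for all $s$

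$$\epsilon_1(s)\le MAB\,\epsilon_0(Bs)+2\epsilon_1(\omega_1),\tag{S7}$$

$$AB\,\epsilon_0(Bs)\le M\epsilon_1(s)+2AB\,\epsilon_0(\omega_0).\tag{S8}$$

Let $\bar s\ll s_-\ll s_+$ be the frequencies with

$$\bar\delta=\frac{\ln^2\lambda}{\lambda},\qquad\delta_-=\frac{\ln^3\lambda}{\lambda},\qquad\delta_+=\lambda^{-3(1-\theta)/2}.$$

Their ratios exceed every power of $\lambda$. Result 3 gives $\epsilon_1(s_+)\gg\epsilon_1(\omega_*)$ and $\epsilon_0(s_-)\gg\epsilon_0(\omega_*)$. Together with the monotonicity of $\Sigma$ and $\epsilon$, it also gives, in both classes,

$$\Sigma(s)\le\lambda^3\max(s,\bar s)\quad\text{for all }s.$$

We first bound $B$.

- If $B\le1$, then $\omega_1=\omega_*$. Equation (S7) at $s_+$ gives $s_+\le2MA\,\Sigma_0(Bs_+)\le\lambda^{O(1)}\max(Bs_+,\bar s)$.
- If $B\ge1$, then $\omega_0=\omega_*$. Equation (S8) at $s_-/B$ gives $s_-\le2(M/A)\,\Sigma_1(s_-/B)\le\lambda^{O(1)}\max(s_-/B,\bar s)$.

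In either case $|\ln B|=O(\ln\lambda)$. Multiplying $s_\pm$ or $\omega_*$ by $B^{\pm1}$ therefore changes the corresponding $\delta$ by a factor $1+o(1)$.

It follows that the last term is negligible in Eq. (S7) at $s_+$, and in Eq. (S8) at $s_-$. Result 3 yields

$$MAB\ge\delta_+^{\,91/36-4/3+o(1)},\qquad\frac M{AB}\ge\delta_-^{\,16/9-91/36+o(1)}=\lambda^{3/4+o(1)}.$$

Multiplying the two inequalities,

$$M^2\ge\lambda^{\frac34-\frac{43}{24}(1-\theta)+o(1)}\ge\lambda^{\frac34-2(1-\theta)}$$

for large $\lambda$. This is Result 4.

**Bulk.** Assume $\kappa=\delta^{-\gamma_1+o(1)}$ and $\mathcal R=\delta^{-\gamma_0+o(1)}$ with $0<\gamma_1<\gamma_0$. Take $\omega_*=s(\delta_*)$ for any fixed $\delta_*$, and choose fixed numbers $\bar\delta\ll\delta_-\ll\delta_+\ll\delta_*$.

Suppose $M$ stayed bounded along a sequence $\lambda\to\infty$, with $N\to\infty$ taken first. The argument above, with Result 2 in place of Result 3, shows that $A^{\pm1}$ and $B^{\pm1}$ stay bounded. It then gives

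$$M^2\gtrsim\delta_+^{\,\gamma_0-\gamma_1+o(1)}\,\delta_-^{\,\gamma_1-\gamma_0+o(1)}.$$

Since $\delta_-$ can be made arbitrarily small at fixed $\delta_+$, this is a contradiction. Under the stated power laws, $M\to\infty$ in the bulk as well.
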